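\documentclass[reqno,11pt,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\sU}{\mathscr U}
\newcommand{\eps}{\varepsilon}
\newcommand{\im}{\mathrm i}
\newcommand{\id}{\operatorname{Id}}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\maj}[1]{\lfloor #1\rfloor}
\newcommand{\tri}[1]{|\!|\!|#1|\!|\!|}

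\title[Liouville--Arnold integrability in infinite dimension]{A short proof of Liouville--Arnold integrability in infinite dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baroni, Massetti and Procesi recently proved a Liouville--Arnold theorem for commuting Hamiltonians $y_k+P_k(y,\varphi)$ on $\ell^\infty_w\times\T^\infty$, and applied it to infinite lattices and to KdV on the circle. We give a short self-contained proof of the theorem and of both applications, with an explicit smallness condition. The tori and the action-angle map come from one contraction lemma, and symplecticity is an identity between block matrices. For KdV, a contour integral shows that the squared spectral gaps satisfy the hypotheses of the lattice theorem in a full ball around zero.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

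The Liouville--Arnold theorem describes an integrable system near a regular torus: the phase space is foliated by Lagrangian tori, and the flow is linear in action-angle coordinates. Baroni, Massetti and Procesi \cite{BMP} extended this description to infinitely many degrees of freedom, on phase spaces modeled on $\ell^\infty$. This article gives a simpler proof of their results, in the following order.

\begin{itemize}[leftmargin=*]
\item \textbf{Foliation and action-angle variables:} Theorems \ref{foliation} and \ref{straight}, corresponding to \cite[Theorems 3.2 and 5.1]{BMP}.
\item \textbf{Liouville--Arnold integrability:} Theorem \ref{main}, corresponding to the central result \cite[Theorem 5.13]{BMP}.
\item \textbf{Lattices and KdV:} Theorems \ref{lattice} and \ref{kdv}, corresponding to \cite[Theorems 6.4 and 1.1]{BMP}.
\end{itemize}
The setting and the hypotheses are taken from \cite{BMP}, but no result of that paper is used.

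\subsection{Foliations and action-angle coordinates}
We begin with an informal version of Theorem \ref{main}.

\begin{thm*}[Liouville--Arnold integrability, informal statement]
Suppose that the functions $y_k+P_k(y,\varphi)$ commute with each other and with a majorant analytic Hamiltonian $H$, and that $P$ is small in the norm \eqref{Pnorm}. Then their level sets foliate a neighborhood of $\{0\}\times\T^\infty$ by invariant Lagrangian tori, and in suitable analytic action-angle coordinates $H$ is a function of the actions.
\end{thm*}

Like \cite{BMP}, we use the classical generating function \cite[\S50]{Arnold}, and we borrow from \cite{BMP} the way its Fourier coefficients are written down. Three choices shorten the argument.

First, we look for the torus with prescribed mean action, as one does for Poincar\'e's perturbation series. One fixed point equation then gives the tori already labeled by their actions. The lemma that solves it also inverts every map we meet.

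Second, we read the summability hypothesis on $P$ as a bound on the symplectic adjoint of its Jacobian. Such bounds survive composition and inversion, as Kuksin and Perelman observed in Hilbert spaces \cite{KuP}. All our Jacobians therefore lie in an algebra closed under adjoints, where the finite-dimensional matrix computations remain valid.

Third, the single identity \eqref{key} shows both that the tori are Lagrangian and that $H$ is constant on them. The Poisson algebra estimates and the differentiability of composition operators developed in \cite{BMP} are not needed.

\subsection{Lattice systems}
In polar coordinates the theorem applies to commuting integrals of the form $|z_k|^2+O(|z|^3)$; see Theorem \ref{lattice}. For the related problem of Birkhoff coordinates near an equilibrium in a Hilbert space, see Kuksin--Perelman \cite{KuP} and Bambusi--Stolovitch \cite{BS}.

\subsection{Application to KdV}
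Consider $u_t+u_{xxx}-6uu_x=0$ for real $u$ of zero mean, with the period scaled to $2\pi$. Write $u=\sum_{k\ne0}u_ke^{\im kx}$ and $u_k=|k|^{1/2}z_k$, so that $z_{-k}=\bar z_k$. The equation becomes $\dot z_k=\im\,\partial H_{KdV}/\partial\bar z_k$, $k\ge1$, where
\[
H_{KdV}=\sum_{k\ge1}k^3|z_k|^2+\sum_{k+l+m=0}\sqrt{|klm|}\,z_kz_lz_m .
\]
Put $\jap k=\max\{1,|k|\}$ and $\eta_k=e^{a|k|}\jap k^p$. The phase space $\ell^\infty_{a,p}$ has norm $\sup_k\eta_k|z_k|$.

\begin{thm}[Liouville--Arnold integrability of KdV]\label{kdv}
Let $p>2$ and $a\ge0$. There is $c>0$ with the following property. Let $0<\xi_-\le\xi_+$ satisfy $\xi_+^{3/2}\le c\,\xi_-$, and let $\xi_-\le\eta_k^2\xi_k\le\xi_+$ for all $k\ge1$. Then, on a neighborhood of $\mathcal T_\xi=\{z:|z_k|^2=\xi_k\}$ in $\ell^\infty_{a,p}$:
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item the level sets of the spectral gaps of $-\partial_x^2+u$ form an analytic foliation by invariant Lagrangian tori, analytically diffeomorphic to $\T^\infty$, on which the flow is almost periodic;
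\item an analytic symplectomorphism $z\mapsto(I,\theta)$ gives action-angle coordinates for this foliation;
\item $H_{KdV}=h(I)$, and the equations of motion are $\dot I_k=0$, $\dot\theta_k=\partial_{I_k}h(I)$.
\end{enumerate}
\end{thm}

The largest simplification occurs here. In \cite[Section 7, Appendices B and C]{BMP}, Hill's equation is reduced to constant coefficients by a fixed point argument in a Banach--Lie algebra. The endpoints of the gaps are then differentiated implicitly, away from the origin. We use instead the Lyapunov--Schmidt reduction of Kappeler and Mityagin \cite{KaMi}, whose coefficients are explicit sums over paths; see also \cite{DM,Po}, and \cite{KaMo} for $\ell^\infty$ spaces. One estimate on these sums, and a contour formula for the squared gap (Lemma \ref{contour}), make Theorem \ref{kdv} a special case of the lattice theorem. Majorant estimates for the gaps in Sobolev spaces go back to \cite{KuP}.

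\section{The phase space and majorant analytic maps}\label{setting}

\subsection{Spaces of functions}
Fix positive weights $(w_k)_{k\in\N}$. Let $\ell^\infty_w$ be the space of real sequences with finite norm $\sup_kw_k|y_k|$, and let $\sU_r$ be its open ball of radius $r$ about $0$. The torus $\T^\infty=(\R/2\pi\Z)^\N$ carries the uniform distance, so it is an analytic manifold covered by $\ell^\infty$. We work on the cover $E_r=\sU_r\times\ell^\infty$. All maps below descend to $\sU_r\times\T^\infty$.

Let $\cA_{r,s}$ be the Banach algebra of real series, indexed by finitely supported $\alpha\in\N_0^\N$ and $\nu\in\Z^\N$,
\[
f=\sum_{\alpha,\nu}f_{\alpha,\nu}\,y^\alpha e^{\im\nu\cdot\varphi},
\qquad
|f|_{r,s}=\sum_{\alpha,\nu}|f_{\alpha,\nu}|\,e^{s|\nu|}\prod_k(r/w_k)^{\alpha_k}<\infty ,
\]
where $|\nu|=\sum_k|\nu_k|$. The series converges uniformly on the complex domain $\sup_k w_k|y_k|<r$, $\sup_k|\operatorname{Im}\varphi_k|<s$, and so defines an analytic function on $E_r$. This function determines the coefficients: integrate over the angles with the product Haar measure, and restrict to finitely many $y_k$.

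Denote the coordinates by $\zeta=(\zeta_i)=(y,\varphi)$, and let $i^*$ be the index conjugate to $i$. Put $\kappa_i=1/w_k$ if $\zeta_i=y_k$, and $\kappa_i=1$ if $\zeta_i$ is an angle. For a vector $F=(F_i)$ and a matrix $M=(M_{ij})$ with entries in $\cA_{r,s}$, set
\[
|F|_{r,s}=\sup_i\kappa_i^{-1}|F_i|_{r,s},\qquad
\|M\|_{\rm row}=\sup_i\kappa_i^{-1}\sum_j|M_{ij}|_{r,s}\,\kappa_j .
\]
The row norm is submultiplicative, and we use it for numerical matrices too. If $|F|_{r,s}<\infty$, then $F:E_r\to\ell^\infty_w\times\ell^\infty$ is analytic. This is because a uniformly bounded family of holomorphic functions on an open subset of a Banach space defines a holomorphic map into $\ell^\infty$ \cite[Theorem A.3]{KP}.

\subsection{Regular maps and symplectomorphisms}
Let $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ in the blocks $(y,\varphi)$. The Poisson bracket is
\[
\{f,g\}=df\,J\,dg^t=\sum_k\big(\partial_{y_k}f\,\partial_{\varphi_k}g-\partial_{\varphi_k}f\,\partial_{y_k}g\big).
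\]
The symplectic adjoint $M^\dagger=J^{-1}M^tJ$ has entries $\pm M_{j^*i^*}$. For a vector $F$ define
\[
[F]_{r,s}=\|dF^\dagger\|_{\rm row}=\sup_j\kappa_{j^*}^{-1}\sum_i\kappa_{i^*}|\partial_jF_i|_{r,s}.
\]
The vector $F$ is \emph{regular} on $(r,s)$ if $|F|_{r,s}$ and $[F]_{r,s}$ are finite. A function $g\in\cA_{r,s}$ is \emph{regular} if $|J\,dg^t|_{r,s}<\infty$. The components of a regular vector are regular functions. These are the classes $\mathcal R$ of \cite{BMP}.

\begin{lemma}\label{calculus}
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item For $0<\rho\le r/2$ and $0<\sigma<s$,
\[
\sum_kw_k^{-1}|\partial_{y_k}f|_{r-\rho,s}\le\frac{|f|_{r,s}}{2\rho},\qquad
\sum_k|\partial_{\varphi_k}f|_{r,s-\sigma}\le\frac{|f|_{r,s}}{2\sigma}.
\]
\item Let $G=(N,\Omega)$ with $|N|_{r,s}\le\rho$ and $|\Omega|_{r,s}\le\sigma$, where $\rho,\sigma\ge0$. Then
\[
|f\circ(\id+G)|_{r,s}\le|f|_{r+\rho,s+\sigma},\qquad
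[F\circ(\id+G)]_{r,s}\le(1+[G]_{r,s})\,[F]_{r+\rho,s+\sigma}
\]
for $f$ and $F_i$ in $\cA_{r+\rho,s+\sigma}$. If $G$ is regular, composition with $\id+G$ also acts boundedly on regular functions.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to check (a) on monomials. There it follows from $nt(1-t)^{n-1}\le1/2$, with $t=\rho/r\le1/2$, and from $ne^{-\sigma n}\le1/(e\sigma)$. The first bound in (b) is also checked on monomials, using $|y_k+N_k|_{r,s}\le(r+\rho)/w_k$ and $|e^{\im\nu\cdot\Omega}|_{r,s}\le e^{\sigma|\nu|}$.

By (a), the differential of $f$ is the absolutely convergent sum $h\mapsto\sum_i\partial_if\,h_i$. Hence the chain rule holds for the matrices of partial derivatives. Taking adjoints,
\[
d\big(F\circ(\id+G)\big)^\dagger=(1+dG^\dagger)\,\big(dF^\dagger\circ(\id+G)\big).
\]
This gives the second bound. The same formula with $J\,df^t$ in place of $dF^\dagger$ gives the last claim.
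\end{proof}

Let $\cM$ be the set of numerical matrices $M$ such that $M$ and $M^\dagger$ have finite row norm. Products in $\cM$ converge absolutely, so $\cM$ is an associative algebra in which $(MN)^\dagger=N^\dagger M^\dagger$. By Lemma \ref{calculus}(a), \emph{the Jacobian of $\id+F$ belongs to $\cM$ at every point when $F$ is regular}.

\begin{defn}
A \emph{symplectomorphism} is a bi-analytic map $\Phi$ such that $\Phi-\id$ and $\Phi^{-1}-\id$ are regular, and $\{f\circ\Phi,g\circ\Phi\}=\{f,g\}\circ\Phi$ whenever $f\in\cA_{r,s}$ and $g$ is a regular function or a coordinate. A graph $y=y(\varphi)$ is \emph{Lagrangian} if the matrix $(\partial_{\varphi_j}y_k)$ is symmetric.
\end{defn}

The bounds on pullbacks that \cite{BMP} includes in the first definition follow from Lemma \ref{calculus}(b). When $\sum_kw_k^{-1}<\infty$, the form $\sum_kdy_k\wedge d\varphi_k$ converges and the second definition is the usual one.

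\section{Foliations by infinite tori}

We say that a vector has \emph{type $y$} if its $\varphi$-components vanish, and \emph{type $\varphi$} if its $y$-components vanish. For $P$ of type $y$, put $\Gamma_P=y+P(y,\varphi)$.

\begin{thm}[Foliation by infinite tori]\label{foliation}
Let $|P|_{r_0,s_0}\le\delta$ and $0<r\le r_0-2\delta$, with $\delta>0$. There is $A$ with $|A|_{r,s_0}\le\delta$ such that, for $\gamma\in\sU_r$, the level set $\Gamma_P^{-1}(\gamma)$ in $\sU_{r_0}\times\T^\infty$ is the graph $y=\gamma-A(\gamma,\varphi)$. The map $(y,\varphi)\mapsto(\Gamma_P,\varphi)$ is bi-analytic from $\Gamma_P^{-1}(\sU_r)$ onto $\sU_r\times\T^\infty$. Its domain is open, and contains $\{0\}\times\T^\infty$ if $r>\delta$.
\end{thm}

This is the case $F=P$, $\Pi=\id$, $A=-G$ of the next lemma. In the lemma, $\Pi$ is either the identity or the operator $\Pi^\perp$ that deletes the terms with $\nu=0$. For $D=(r,s)$ we write $E_D=E_r$.

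\begin{lemma}[Fixed point]\label{fixed}
Let $F$ have type $y$ or type $\varphi$, and let $|F|_D\le\delta$, where $D=(r,s)$ and $\delta>0$. Put $D_j=(r-j\delta,s)$ for type $y$ and $D_j=(r,s-j\delta)$ for type $\varphi$, and assume that both entries of $D_2$ are positive. Then there is $G$ of the same type with
\[
G=-\Pi\big(F\circ(\id+G)\big),\qquad |G|_{D_2}\le\delta .
\]
If $[F]_D\le1/2$, then $[G]_{D_2}\le2[F]_D$. If $\Pi=\id$, then $\id+G$ inverts $\id+F$: for $\zeta\in E_D$ and $\zeta'\in E_{D_2}$,
\[
\zeta+F(\zeta)=\zeta'\iff\zeta=\zeta'+G(\zeta').
\]
\end{lemma}

\begin{proof}
By Lemma \ref{calculus}(b), the map $\mathscr F(G)=-\Pi(F\circ(\id+G))$ sends the ball $|G|_{D_2}\le\delta$ of vectors of the given type into itself. By Lemma \ref{calculus}(a), the Jacobian of $F$ in the variables of that type has row norm at most $1/2$ on $D_1$. Integrating it along the segment between two vectors of the ball shows that $\mathscr F$ is $\frac12$-Lipschitz. So the iterates $G_n=\mathscr F^n(0)$ converge to a fixed point $G$.

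If $[F]_D\le1/2$, the inequality $[G_{n+1}]_{D_2}\le(1+[G_n]_{D_2})[F]_D$ gives $[G_n]_{D_2}\le2[F]_D$ by induction. The coefficients of $G_n$ converge, so the bound passes to $G$ by Fatou's lemma.

Let $\Pi=\id$. Then $\zeta'+G(\zeta')$ solves $\zeta=\zeta'-F(\zeta)$. Every solution lies in the convex set $E_{D_1}$ and differs from $\zeta'$ only in the variables of the given type. On $E_{D_1}$ the map $F$ is $\frac12$-Lipschitz in those variables, so the solution is unique.
\end{proof}

\section{Symplectic straightening and Liouville--Arnold integrability}

For $P$ of type $y$, the norm used in \cite{BMP} is
\begin{equation}\label{Pnorm}
\|P\|_{r,s}=\max\Big\{\sup_mw_m|P_m|_{r,s},\ \ r\sup_k\sum_m|\partial_{y_k}P_m|_{r,s},\ \ \sup_kw_k\sum_m|\partial_{\varphi_k}P_m|_{r,s}\Big\}.
\end{equation}
Throughout this section $r_0,s_0,\eps>0$, and we assume
\begin{equation}\label{hyp}
\|P\|_{r_0,s_0}\le\eps r_0,\qquad 8\eps<\min\{1,s_0\},\qquad
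\{\Gamma_P^{(m)},\Gamma_P^{(n)}\}=0\quad(m,n\in\N).
\end{equation}
We write $r_j=(1-j\eps)r_0$.

\begin{thm}[Symplectic straightening]\label{straight}
Under \eqref{hyp}, there is a symplectomorphism $\Phi:(y,\varphi)\mapsto(x,\theta)$ from $E_{r_5}$ onto an open set containing $E_{r_6}$, with inverse $\Psi$, such that:
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $\Phi-\id$ is regular on $(r_5,s_0)$, and $\Psi-\id$ is regular on $(r_4,s_0-4\eps)$. In both, the $y$-part has majorant norm at most $\eps r_0$ and the $\varphi$-part at most $2\eps$.
\item For $x\in\sU_{r_6}$, the torus $\Psi(\{x\}\times\T^\infty)$ is Lagrangian and equals a level set $\Gamma_P^{-1}(\gamma)$. Here $x=\gamma-A_0(\gamma)$, where $A_0$ is the mean of $A$ over the angles. Every $\gamma\in\sU_{r_7}$ arises in this way.
\end{enumerate}
\end{thm}

\begin{rmk}
In \cite[Theorems 5.1 and 5.13]{BMP} the smallness condition is $\|P\|_{r_0,s_0}<\min\{r_0,s_0,1\}/(4C)$, with an unspecified $C$ chosen after $r_0$ and $s_0$. Taking $\eps=\|P\|_{r_0,s_0}/r_0$ (the case $P=0$ is trivial), we recover those statements, with their domains and bounds, for $C=\max\{7,2/r_0\}$. The dependence on $r_0$ is unavoidable there. Indeed, the displacement of the angles is bounded there by $C\|P\|_{r_0,s_0}$, while rescaling the actions changes $\|P\|_{r_0,s_0}$ and leaves the angles unchanged.
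\end{rmk}

\subsection{Proof of the straightening theorem}
Replacing $w$ by $w/r_0$, we may assume that $r_0=1$. The bound in \eqref{hyp} then says that $|P|_{1,s_0}\le\eps$ and $[P]_{1,s_0}\le\eps$.

\subsubsection*{The tori}
Lemma \ref{fixed} with $\Pi=\Pi^\perp$ gives $B(x,\varphi)$ of type $y$ and zero mean such that, with $Y(x,\varphi)=(x+B(x,\varphi),\varphi)$,
\begin{equation}\label{B}
B=-\Pi^\perp(P\circ Y),\qquad |B|_{r_2,s_0}\le\eps,\qquad [B]_{r_2,s_0}\le2\eps .
\end{equation}
Let $\bar P(x)$ be the mean of $P\circ Y$. Then $|\bar P|_{r_2,s_0}\le\eps$, and \eqref{B} gives
\begin{equation}\label{level}
\Gamma_P\circ Y=x+\bar P(x).
\end{equation}

\begin{lemma}\label{closed}
We have $\partial_{\varphi_j}B_k=\partial_{\varphi_k}B_j$ for all $j,k$. If $f\in\cA_{1,s_0}$ commutes with every $\Gamma_P^{(m)}$, then $f\circ Y$ does not depend on $\varphi$.
\end{lemma}

\begin{proof}
Fix $(x,\varphi)\in E_{r_2}$ and let $b_{kj}=\partial_{\varphi_j}B_k(x,\varphi)$. Evaluate the Jacobians $M=1+P_y$, $P_\varphi$ and the column vectors $f_y$, $f_\varphi$ at $Y(x,\varphi)$. Since $[P]_{1,s_0}<1$, the matrix $M$ is invertible on $\ell^1$. Differentiating \eqref{level} gives $P_\varphi=-Mb$. Therefore
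\begin{equation}\label{key}
\big(\{\Gamma_P^{(m)},f\}\big)_{m\in\N}=Mf_\varphi-P_\varphi f_y=M\,(f_\varphi+b\,f_y).
\end{equation}
All sums converge absolutely in $\ell^1$. Indeed, $\sum_j|\partial_{\varphi_j}f|$ and $\sum_jw_j^{-1}|\partial_{y_j}f|$ are finite by Lemma \ref{calculus}(a), and $w_j\sum_k|b_{kj}|\le[B]_{r_2,s_0}$. Hence $f_\varphi+bf_y=0$ if $f$ commutes with every $\Gamma_P^{(m)}$.

Taking $f=\Gamma_P^{(n)}$ for each $n$ gives $P_\varphi=-Mb^t$, so $M(b-b^t)=0$. The columns of $b$ lie in $\ell^1$, as just noted, and so do its rows, by Lemma \ref{calculus}(a). Thus $b=b^t$. For a general commuting $f$ we conclude that $\partial_\varphi(f\circ Y)=f_\varphi+b^tf_y=0$.
\end{proof}

\subsubsection*{The angles}
Write $B_k=\sum_{\nu\ne0}B_{k,\nu}(x)e^{\im\nu\cdot\varphi}$. By Lemma \ref{closed}, $\nu_jB_{k,\nu}=\nu_kB_{j,\nu}$. Let $m(\nu)$ be the first index with $\nu_m\ne0$. The real formal series
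\[
W=\sum_{\nu\ne0}\frac{B_{m(\nu),\nu}(x)}{\im\,\nu_{m(\nu)}}\,e^{\im\nu\cdot\varphi}
\]
then satisfies $\partial_{\varphi_k}W=B_k$ for every $k$. We need no convergence of $W$ itself. Define a vector $Q$ of type $\varphi$ by $Q_k=\partial_{x_k}W$. Comparing coefficients, we get
\[
|Q_k|_{r_2,s_0}\le\sum_m|\partial_{x_k}B_m|_{r_2,s_0}\le2\eps
\]
and
\begin{equation}\label{sym}
\partial_{x_k}Q_m=\partial_{x_m}Q_k,\qquad\partial_{\varphi_k}Q_m=\partial_{x_m}B_k .
\end{equation}
By \eqref{sym}, the sums defining $[Q]$ are exactly those bounded in Lemma \ref{calculus}(a). With $\rho=2\eps$, that lemma gives
\[
[Q]_{r_4,s_0}=\sup_k\max\Big\{\sum_m\frac{|\partial_{x_m}Q_k|_{r_4,s_0}}{w_m},\ w_k\sum_m\frac{|\partial_{x_m}B_k|_{r_4,s_0}}{w_m}\Big\}\le\frac{2\eps}{4\eps}=\frac12 .
\]
Put $\Theta(x,\varphi)=(x,\varphi+Q(x,\varphi))$.

\begin{proof}[Proof of Theorem \ref{straight}]
Apply Lemma \ref{fixed} with $\Pi=\id$, first to $B$ with $\delta=\eps$ and then to $Q$ with $\delta=2\eps$. It gives inverses $Y^{-1}$ and $\Theta^{-1}$ that differ from the identity by regular vectors, on $(r_4,s_0)$ and $(r_4,s_0-4\eps)$ respectively. Set
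\[
\Phi=\Theta\circ Y^{-1},\qquad\Psi=Y\circ\Theta^{-1}.
\]
Lemma \ref{calculus}(b) gives (a). By Lemma \ref{fixed}, $\Phi$ maps $E_{r_5}$ bijectively onto the open set $\{\zeta\in E_{r_4}:\Psi(\zeta)\in E_{r_5}\}$, with inverse $\Psi$. This set contains $E_{r_6}$.

Next we check the brackets. Let $a=1+\partial_xB$, $b=\partial_\varphi B$ and $c=\partial_xQ$. By Lemma \ref{closed} and \eqref{sym}, $b$ and $c$ are symmetric and
\[
dY=\begin{pmatrix}a&b\\0&1\end{pmatrix},\qquad
d\Theta=\begin{pmatrix}1&0\\c&a^t\end{pmatrix}.
\]
Hence
\[
dY^tJ\,dY=\begin{pmatrix}0&a^t\\-a&b^t-b\end{pmatrix}
=\begin{pmatrix}c-c^t&a^t\\-a&0\end{pmatrix}=d\Theta^tJ\,d\Theta ,
\]
that is, $dY^\dagger dY=d\Theta^\dagger d\Theta$. The matrices $dY$, $d\Theta$ and their inverses are Jacobians of regular maps, so they lie in $\cM$. It follows that $d\Phi=d\Theta\,dY^{-1}$ is invertible in $\cM$, with inverse $d\Phi^\dagger$. Consequently
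\[
\{f\circ\Phi,g\circ\Phi\}=df\,d\Phi\,d\Phi^\dagger\,J\,dg^t=\{f,g\}\circ\Phi .
\]
The sums converge absolutely, because $\sum_i\kappa_i|\partial_if|$ and $\sup_i\kappa_i^{-1}|(J\,dg^t)_i|$ are finite. The same argument applies to $\Psi$.

Finally, let $x\in\sU_{r_6}$. The torus $\Psi(\{x\}\times\T^\infty)$ is the graph $y=x+B(x,\varphi)$, which is Lagrangian by Lemma \ref{closed}. By \eqref{level} it lies in $\Gamma_P^{-1}(\gamma)$, where $\gamma=x+\bar P(x)\in\sU_{r_5}$. This level set is also a graph, by Theorem \ref{foliation}, so the two coincide. Taking means gives $x=\gamma-A_0(\gamma)$. Conversely, Lemma \ref{fixed} applied to $\bar P$ solves $x+\bar P(x)=\gamma$ with $x\in\sU_{r_6}$ for every $\gamma\in\sU_{r_7}$.
\end{proof}

\subsection{Liouville--Arnold integrability}
As in \cite{BMP}, a \emph{Hamiltonian flow} of $H$ is an action of $\R$ along which every coordinate is differentiable and satisfies $\dot\zeta_i=\{H,\zeta_i\}$. Continuity in the uniform topology is not required, since the frequencies may be unbounded.

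\begin{thm}[Complete integrability]\label{main}
Assume \eqref{hyp}, and let $H\in\cA_{r_0,s_0}$ commute with every $\Gamma_P^{(m)}$. Then $\mathscr N_0=\Psi(\sU_{r_6}\times\T^\infty)$ is an open neighborhood of $\{0\}\times\T^\infty$, and:
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $H$ has a Hamiltonian flow on $\mathscr N_0$;
\item $\mathscr N_0$ is analytically foliated by level sets of $\Gamma_P$, including $\Gamma_P^{-1}(\gamma)$ for all $\gamma\in\sU_{r_7}$, and these are invariant Lagrangian tori analytically diffeomorphic to $\T^\infty$;
\item in the coordinates $(x,\theta)=\Phi(y,\varphi)$ we have $H=h(x)$ with $h\in\cA_{r_2,s_0}$, and the flow is given by $\dot x_k=0$, $\dot\theta_k=\partial_{x_k}h(x)$.
\end{enumerate}
\end{thm}

\begin{proof}
The set $\mathscr N_0$ is open and contains $\sU_{r_7}\times\T^\infty$, by Theorem \ref{straight}(a). By Lemma \ref{closed}, $H\circ Y=h(x)$, and so $H\circ\Psi=h(x)$. Put $\omega_k=\partial_{x_k}h(x)$ and define an action of $\R$ on $\mathscr N_0$ by
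\[
\phi^t\big(\Psi(x,\theta)\big)=\Psi(x,\theta+t\omega),
\]
where each angle is taken modulo $2\pi$.

Write $\zeta_i\circ\Psi=\zeta_i+F_i$. The function $F_i$ is regular, and $\sum_k|\omega_k|/w_k<\infty$ by Lemma \ref{calculus}(a). Hence $\sum_k|\omega_k|\,|\partial_{\theta_k}F_i|_{r_4,s_0-4\eps}<\infty$, and the Fourier series of $F_i(x,\theta+t\omega)$ may be differentiated term by term in $t$. Thus, at the point $(x,\theta+t\omega)$,
\[
\frac{d}{dt}(\zeta_i\circ\Psi)=\sum_k\omega_k\,\partial_{\theta_k}(\zeta_i\circ\Psi)=\{H\circ\Psi,\zeta_i\circ\Psi\}=\{H,\zeta_i\}\circ\Psi .
\]
This proves (i) and (iii). The flow preserves $x$, so (ii) follows from Theorem \ref{straight}(b).
\end{proof}

\section{Hamiltonian systems on infinite lattices}

Let $(\eta_k)_{k\in\N}$ be any positive weights, and consider complex sequences $z$ with norm $\sup_k\eta_k|z_k|$. Let $\cH_R$ be the Banach algebra of power series in $z,\bar z$ with finite norm
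\[
\maj f_R=\sum_{\alpha,\beta}|f_{\alpha\beta}|\prod_k(R/\eta_k)^{\alpha_k+\beta_k}.
\]
The bracket is $\{f,g\}=\im\sum_k(\partial_{\bar z_k}f\,\partial_{z_k}g-\partial_{z_k}f\,\partial_{\bar z_k}g)$. For a family $f=(f^{(m)})_{m\in\N}$ of real-valued series, put
\[
\tri f_R=\max\Big\{\sup_m\eta_m^2\maj{f^{(m)}}_R,\ \ R\sup_k\eta_k\sum_m\maj{\partial_{\bar z_k}f^{(m)}}_R\Big\}.
\]

\begin{thm}[Integrability on a lattice]\label{lattice}
Let $H\in\cH_R$ be real, let $\tri f_R<\infty$, and suppose that no $f^{(m)}$ has terms of degree less than three. Assume that the functions $\Gamma^{(m)}=|z_m|^2+f^{(m)}$ commute with each other and with $H$. Then there is $c>0$ such that the following holds whenever
\[
0<\xi_-\le\eta_k^2\xi_k\le\xi_+\quad(k\in\N),\qquad\xi_+^{3/2}\le c\,\xi_- .
\]
In the polar coordinates $z_k=\sqrt{\xi_k+y_k}\,e^{\im\varphi_k}$, with $w_k=\eta_k^2$, all conclusions of Theorems \ref{straight} and \ref{main} hold for $H$ and $\Gamma_P=\Gamma-\xi$, on a neighborhood of $\mathcal T_\xi=\{z:|z_k|^2=\xi_k\}$. The tori are the entire level sets of $\Gamma$ in the ball of radius $6\sqrt{\xi_+}$.
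\end{thm}

\begin{proof}
Take $r_0=\xi_-/2$, $s_0=1$, $\eps=1/10$ and $R'=6\sqrt{\xi_+}$. Since $\sqrt{\xi_+}\le c$, we have $R'\le R$ for small $c$. The polar map is bi-analytic from $\sU_{r_0}\times\T^\infty$ onto the open tube $\sup_k\eta_k^2\big||z_k|^2-\xi_k\big|<r_0$, as it acts coordinatewise with uniform bounds. It preserves the bracket term by term.

Since $|y_k/\xi_k|_{r_0,1}\le1/2$, the binomial series gives $|z_k^{\pm1}|_{r_0,1}\le2e\,\xi_k^{\pm1/2}$, and the same for $\bar z_k$. Thus
\[
|z_k|_{r_0,1}\le R'/\eta_k,\qquad|z_k^{-1}|_{r_0,1}\le6\eta_k/\sqrt{\xi_-}.
\]
Substitution therefore maps $\cH_{R'}$ into $\cA_{r_0,1}$ without increasing norms. Let $P_m$ be $f^{(m)}$ in polar coordinates. We have
\[
\partial_{y_k}=\tfrac12\big(\bar z_k^{-1}\partial_{z_k}+z_k^{-1}\partial_{\bar z_k}\big),\qquad
\partial_{\varphi_k}=\im\big(z_k\partial_{z_k}-\bar z_k\partial_{\bar z_k}\big),
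\]
and by reality the $z_k$- and $\bar z_k$-derivatives of $f^{(m)}$ have equal norms. Hence
\[
\|P\|_{r_0,1}\le2\tri f_{R'}\le2(R'/R)^3\tri f_R\le432\,c\,\xi_-R^{-3}\tri f_R .
\]
For small $c$ this is at most $\eps r_0$, so \eqref{hyp} holds.

Finally, suppose that $z$ lies in the ball of radius $R'$ and $\Gamma(z)-\xi\in\sU_{r_5}$. Then $\sup_k\eta_k^2\big||z_k|^2-\xi_k\big|<r_5+\tri f_{R'}<r_0$, so $z$ lies in the tube.
\end{proof}

\section{The KdV equation}

We return to $\eta_k=e^{a|k|}\jap k^p$, with $p>2$ and $a\ge0$, and to the notation of the introduction; in particular $u_0=0$. Let $\lambda_n^-\le\lambda_n^+$ be the endpoints of the $n$-th gap of $L=-\partial_x^2+u$, and let $g_n=\lambda_n^+-\lambda_n^-$.

\begin{prop}[The squared gaps]\label{gaps}
For small $R>0$ we have $g_n^2/(4n)=|z_n|^2+f^{(n)}$ on the ball of radius $R$, where $f^{(n)}\in\cH_R$ has no terms of degree less than three and $\tri f_R<\infty$.
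\end{prop}

Below, $C$ denotes constants depending only on $p$. For $k\ne0$ write $\partial_k=\partial/\partial z_k$. By the Leibniz rule, the series with finite norm
\[
\|f\|_R=\maj f_R+R\sup_{k\ne0}\eta_k\maj{\partial_kf}_R
\]
form a Banach algebra. Put $v_k=\jap k^{1/2}/\eta_k$ for $k\in\Z$, so that $\maj{u_k}_R\le Rv_k$. Since $p-\frac12>1$, we have
\begin{equation}\label{conv}
\sum_kv_k\le C,\qquad v*v\le Cv .
\end{equation}
For the second bound, note that in $\sum_jv_jv_{k-j}$ one of $|j|$, $|k-j|$ is at least $|k|/2$. We take $R$ so small that $\sum_k|u_k|<1/4$ on the ball.

\subsection{Reduction to a $2\times2$ matrix}
Fix $n\ge1$. In the basis $e^{\im(s+n/2)x}$, $s\in\Z$, the operator $L-n^2/4$ has matrix $s(s+n)\delta_{ss'}+u_{s-s'}$. The diagonal vanishes on $S=\{0,-n\}$. Off $S$ we have $|s(s+n)|\ge n/2$, and hence
\begin{equation}\label{den}
|\mu-s(s+n)|\ge\tfrac12|s(s+n)|\ge\tfrac12\qquad(s\notin S,\ |\mu|\le n/4).
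\end{equation}
The potential has operator norm less than $1/4$. By min--max, the eigenvalues of this matrix in the disc $|\mu|\le n/4$ are exactly $\lambda_n^\pm-n^2/4$.

By \eqref{den}, a Neumann series eliminates the components off $S$ from the eigenvalue equation. So $\mu$ in the disc is an eigenvalue if and only if $\det(\mu-T(\mu))=0$, where for $s_0,s_d\in S$
\begin{equation}\label{paths}
T_{s_0s_d}(\mu)=\sum_{d\ge1}\ \sum_{s_1,\dots,s_{d-1}\notin S}\frac{u_{s_0-s_1}u_{s_1-s_2}\cdots u_{s_{d-1}-s_d}}{\prod_{0<i<d}\big(\mu-s_i(s_i+n)\big)} .
\end{equation}
Here the two endpoints are held fixed while the length $d$ of the path varies. The substitution $s_i\mapsto-n-s_{d-i}$ shows that $T_{0,0}=T_{-n,-n}$. Thus
\[
\det(\mu-T)=(\mu-\alpha)^2-\beta,\qquad\alpha=T_{0,0},\quad\beta=T_{0,-n}T_{-n,0}.
\]
The series $\alpha$ has no constant term, and $\beta=n|z_n|^2+O(|z|^3)$.

\begin{lemma}\label{pathbound}
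For small $R$, uniformly in $n\ge1$, $k\ne0$ and $|\mu|\le n/4$,
\[
\|\alpha\|_R\le CR,\qquad
\maj\beta_R\le CR^2n\,\eta_n^{-2},\qquad
R\eta_k\maj{\partial_k\beta}_R\le CR^2n\,\chi_{nk},
\]
where $\chi_{nk}=v_n(v_{n-k}+v_{n+k})/v_k$ satisfies $\sum_{n\ge1}\chi_{nk}\le C$.
\end{lemma}

\begin{proof}
Consider an entry $T$ of \eqref{paths}. The steps $s_{i-1}-s_i$ of each path add up to $m=s_0-s_d\in\{0,\pm n\}$. Let $\Lambda=\prod_{0<i<d}|s_i(s_i+n)|\ge1$. By \eqref{den}, the coefficient of the path is at most $2^{d-1}/\Lambda$. Using \eqref{conv}, we get for small $R$
\[
\maj T_R\le\sum_{d\ge1}2^{d-1}R^d\,(v^{*d})_m\le CRv_m .
\]

For $0<i<d$, the number $|s_i-s_0|$ is one of the positive integer factors of $\Lambda$. Also $|s_d-s_0|=|m|$. Hence every step has length at most $2\jap m\Lambda$. Only paths with a step equal to $k$ contribute to $\partial_kT$, and for these $1/\Lambda\le2\jap m/|k|$. Since $\eta_k\partial_k=(|k|/v_k)\,\partial/\partial u_k$, we obtain
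\[
\eta_k\maj{\partial_kT}_R\le\frac{2\jap m}{v_k}\sum_{d\ge1}d\,(2R)^{d-1}\big(v^{*(d-1)}\big)_{m-k}\le C\jap m\,\frac{v_{m-k}}{v_k}.
\]
For $d=1$ we used $(v^{*0})_j=\delta_{j0}\le v_j$.

The case $m=0$ gives the bound on $\alpha$. The cases $m=\pm n$ and the Leibniz rule give the bounds on $\beta$, as $v_n^2=n\eta_n^{-2}$. Finally, $\sum_{n\ge1}\chi_{nk}\le(v*v)_k/v_k\le C$.
\end{proof}

\subsection{A formula for the squared gap}
The next lemma exhibits the squared gap as an average of multiples of $\beta$. It uses power sums of zeros, as in the usual proof of the Weierstrass preparation theorem, and involves no square root.

\begin{lemma}\label{contour}
Let $\alpha,\beta$ be holomorphic near $|\mu|\le\varrho$, and put $\Delta_t=(\mu-\alpha)^2-t\beta$. Assume that $|\Delta_t/\mu^2-1|\le1/2$ for $|\mu|=\varrho$ and $0\le t\le1$. Then $\Delta_1$ has exactly two zeros $\mu_\pm$ in the disc, counted with multiplicity, and
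\begin{equation}\label{formula}
(\mu_+-\mu_-)^2=\int_0^1\frac1{2\pi\im}\oint_{|\mu|=\varrho}\beta\,K_t\,\frac{d\mu}{\mu}\,dt,
\end{equation}
where
\[
K_t=\frac{4-2\tau_t/\mu}{\Delta_t/\mu^2},\qquad
\tau_t=-\frac1{2\pi\im}\oint_{|\mu|=\varrho}\log(\Delta_t/\mu^2)\,d\mu .
\]
\end{lemma}

\begin{proof}
By Rouch\'e's theorem, each $\Delta_t$ has two zeros in the disc. Their power sums are $p_j(t)=\frac1{2\pi\im}\oint\mu^j\,\partial_\mu\Delta_t/\Delta_t\,d\mu$. Integration by parts gives
\[
p_1=\tau_t,\qquad\frac{dp_j}{dt}=\frac j{2\pi\im}\oint\frac{\mu^{j-1}\beta}{\Delta_t}\,d\mu .
\]
The squared difference of the zeros is $2p_2-p_1^2$. It vanishes at $t=0$, because $\Delta_0$ is a square. Its derivative is $\frac1{2\pi\im}\oint(4\mu-2\tau_t)\beta/\Delta_t\,d\mu$, which we integrate from $0$ to $1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{gaps}]
Take $\varrho=n/4$. On the circle $|\mu|=\varrho$, Lemma \ref{pathbound} gives $\|\alpha/\mu\|_R\le CR$ and $\|\beta/\mu^2\|_R\le CR^2$. Fix $R$, independent of $n$, such that $\|\Delta_t/\mu^2-1\|_R\le1/2$ there.

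For each $z$ in the ball, Lemma \ref{contour} applies. The zeros of $\Delta_1$ are the eigenvalues $\lambda_n^\pm-n^2/4$, so \eqref{formula} is a formula for $g_n^2$. Expand the logarithm and the reciprocal in the Banach algebra, and integrate coefficient by coefficient. This gives $\|\tau_t\|_R\le\varrho$ and $\|K_t\|_R\le12$. Lemma \ref{pathbound} and the Leibniz rule now show that $\Gamma^{(n)}=g_n^2/(4n)$ satisfies
\[
\maj{\Gamma^{(n)}}_R\le CR^2\eta_n^{-2},\qquad
R\eta_k\maj{\partial_k\Gamma^{(n)}}_R\le CR^2\big(\chi_{nk}+\eta_n^{-2}\big).
\]
The second bound is summable in $n$, uniformly in $k$. Hence $\tri\Gamma_R<\infty$.

At $z=0$ we have $K_t=4$, so \eqref{formula} gives $\Gamma^{(n)}=|z_n|^2+O(|z|^3)$. Deleting the term $|z_n|^2$ does not increase a majorant norm, so $\tri f_R<\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{kdv}}
Since $p>2$, \eqref{conv} and $\sum_kk^3\eta_k^{-2}<\infty$ give $H_{KdV}\in\cH_R$, and the potentials lie in $H^1$.

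It is classical that the squared gaps commute with each other and with $H_{KdV}$ \cite{KP}. We recall Lenard's argument. With gradients and integrals taken for $dx/2\pi$, the bracket is $\{F,G\}=\int(\nabla F)'\,\nabla G$. A simple periodic or antiperiodic eigenvalue $\lambda$ has gradient $\phi=\psi^2\in H^3$, where $\psi$ is the real normalized eigenfunction. The skew operator $\mathcal K=-\partial_x^3+4u\partial_x+2u'$ satisfies
\[
\mathcal K\phi=4\lambda\phi',\qquad\mathcal Ku=(\nabla H_{KdV})',\qquad\mathcal K1=2u'.
\]
For two simple eigenvalues, skewness gives $(\lambda-\tilde\lambda)\int\phi'\tilde\phi=0$, so they commute. It also gives $2\int\phi\,u'=-4\lambda\int\phi'=0$, and then
\[
\{H_{KdV},\lambda\}=\int\phi\,\mathcal Ku=4\lambda\int\phi\,u'=0 .
\]
Thus $\Gamma^{(m)}$, $\Gamma^{(n)}$ and $H_{KdV}$ commute wherever $g_mg_n\ne0$. This set is dense in the ball, because $g_m^2g_n^2$ is a nonzero analytic function. By continuity they commute everywhere.

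By Proposition \ref{gaps}, Theorem \ref{lattice} applies. It gives the foliation in (i), and gives (ii) and (iii) with $I=\xi+x$. On each torus, $z_k$ has an absolutely convergent Fourier series in $\theta$, by Lemma \ref{calculus}(b). So $z_k(t)$ is almost periodic. The tails of $\sum_kk^3|z_k|^2$ are uniformly small on the torus, so $u(t)$ is almost periodic with values in $H^1$. \qed

\end{document}
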